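\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\un}{\underline}
\newcommand{\ov}{\overline}
\newcommand{\SD}{\mathbb{S}\mathcal{D}}
\newcommand{\FC}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\a}{\alpha}
\renewcommand{\b}{\beta}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\df}{df}

\title{Intersection forms in the nil Hecke ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
He and Williamson computed in the nil Hecke ring those entries of the
intersection forms of Soergel calculus which are indexed by subexpressions
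without $D1$. We remove this restriction. We also give a nil Hecke formula for
the inverse of the intersection form, and deduce a formula for all
multiplicities in Bott--Samelson objects and a bound on exceptional primes.
\end{abstract}

\maketitle

\section{Introduction}

Many questions in modular representation theory come down to decomposing
Bott--Samelson objects in the Hecke category. The multiplicities in such a
decomposition are the ranks of certain bilinear forms, the intersection forms.
Their Gram matrices are indexed by subexpressions, and the entries are
compositions of light leaves.

He and Williamson \cite[Theorem 5.1]{HW} showed that if neither of two
subexpressions contains a step of type $D1$, then the corresponding entry is one
coefficient of an explicit product in the nil Hecke ring. Their formula is the
basis of Williamson's counterexamples to the expected bounds in Lusztig's
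conjecture \cite{W1}. It does not determine the ranks in general, and they ask
for explicit formulas that do. One obstacle is that light leaves containing a
$D1$ depend on choices, so that it is not clear what ought to be computed.

In this paper we treat all subexpressions. We complete the light leaves without
$D1$ to a basis which involves no choices and is unitriangular with respect to
every light leaves basis. Each entry of the intersection form in this basis is
an explicit determinant, whose entries are nil Hecke coefficients formed by the
rule of \cite{HW} (Theorem \ref{thm:main}). In the absence of $D1$ the
determinant collapses to the formula of \cite{HW}. The entries which govern
multiplicities are also given by a closed sum (Proposition \ref{prop:chain}).

The best one could hope for is that every entry is a single such coefficient.
This is false, whichever basis is used (Proposition \ref{prop:nogo}). However it
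becomes true, up to a product of roots, for the \emph{inverse} of the
intersection form, provided that one expands in group elements instead of
Demazure elements (Theorem \ref{thm:inverse}). It follows that, over any field,
every multiplicity is determined by the nullity of one explicit nil Hecke matrix
(Corollary \ref{cor:mult}). As an application we bound the primes for which the
$p$-canonical and Kazhdan--Lusztig bases differ below a given element
(Corollary \ref{cor:bound}). The bound is much smaller than that of Fiebig
\cite{Fi}, although it is still enormous. The matrices in all of these formulas
can have exponential size, and we make no claim about speed of computation.

Intersection forms can already be computed algorithmically, by choosing light
leaves and multiplying the localized matrices of their vertices
\cite{EW3,GJW}; see \cite{Sa} for a recent refinement. We use localization in
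the proofs, but no braid moves remain in the answers. Libedinsky and Williamson
\cite{LW} define canonical light leaves of a different kind, using the
indecomposable bimodules in characteristic zero. The triangularity arguments of
\S\ref{sec:leaves} are modelled on those of Libedinsky \cite{Li} and Abe
\cite{Ab1}. Triangular bases for the cohomology of Bott--Samelson fibres were
constructed by H\"arterich \cite{Ha} and Shchigolev \cite{Sh}, and the latter
obtains from them an algorithm for the map from costalk to stalk. The link
between forms on stalks and the nil Hecke ring is prominent in \cite{W2}; the
dual nil Hecke ring is used for related purposes by Dyer \cite{Dy}.

\section{Background}

\subsection{}
Let $(W,S)$ be a Coxeter system with length function $\ell$ and Bruhat order
$\le$. Fix an expression $\un{w}=(s_1,\dots,s_m)$, not necessarily reduced. We
identify its subexpressions with the elements of $E=\{0,1\}^m$, and write
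$\one=(1,\dots,1)$. For $e\in E$ put
\[
w_i(e)=s_1^{e_1}\cdots s_i^{e_i},\qquad x(e)=w_m(e).
\]
For $x\in W$ let $E_x$ and $E_{>x}$ be the sets of $e$ with $x(e)=x$ and with
$x(e)>x$. The step $i$ of $e$ has type $Ue_i$ if $w_{i-1}(e)s_i>w_{i-1}(e)$ and
type $De_i$ otherwise. The defect $\df(e)$ is the number of $U0$'s minus the
number of $D0$'s. Set
\[
I(e)=\{i\mid \text{step $i$ is $U0$ or $D1$}\},\qquad
J(e)=\{i\mid \text{step $i$ is $D0$ or $D1$}\}.
\]
Thus $i\in I(e)$ if and only if $w_i(e)$ is the smaller element of the coset
$w_{i-1}(e)\langle s_i\rangle$. In particular $e\mapsto I(e)$ is a bijection
from $E$ to the set of subsets of $\{1,\dots,m\}$. Counting steps gives
\begin{equation}\label{eq:count}
|I(e)|+|J(e)|=m-\ell(x(e)),\qquad |I(e)|-|J(e)|=\df(e).
\end{equation}

We need several orders. Write $f\le e$ if $w_i(f)\le w_i(e)$ for all $i$. Write
$f<_1e$ if $w_i(f)<w_i(e)$ at the first $i$ where these elements differ. For
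$e,f\in E_x$ write $f<_2e$ if $w_i(f)<w_i(e)$ at the last $i$ where they differ.
These two lexicographic orders are total orders on $E$ and $E_x$ respectively,
and both refine $\le$. Finally write $f\prec e$ if $|I(f)|<|I(e)|$, or if
$|I(f)|=|I(e)|$ and $f<_1e$.

\subsection{}
Let $\mathfrak h$ be a realization of $W$ over a noetherian domain $\Bbbk$, of
the kind allowed in \cite[\S2.5]{HW}. That is, $\mathfrak h$ is either the
geometric representation over $\mathbb R$ or comes from a generalized Cartan
matrix, and Demazure surjectivity holds. Let $R=S(\mathfrak h^*)$ with
$\deg\mathfrak h^*=2$, let $R_+$ be its ideal of elements of positive degree,
and let $Q$ be its field of fractions. We have $\partial_s(q)=(q-sq)/\a_s$, and
we fix $\omega_s\in\mathfrak h^*$ with $\partial_s(\omega_s)=1$.

For $e\in E$ put $\b_i(e)=y(\a_{s_i})$, where $y$ is the smaller element of
$w_{i-1}(e)\langle s_i\rangle$. Then $w_{i-1}(e)(\a_{s_i})$ equals $\b_i(e)$ at
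a step $U$ and $-\b_i(e)$ at a step $D$. We define non-zero polynomials
\[
\zeta(e)=\prod_{i=1}^m w_{i-1}(e)(\a_{s_i}),\qquad
\kappa(e)=\prod_{i\in I(e)}\b_i(e).
\]

\subsection{}
Let $Q_W$ be the smash product of $Q$ and $W$, with left $Q$-basis
$\{\delta_y\}$, and let $D_s=\a_s^{-1}(\delta_{\id}-\delta_s)$. These elements
satisfy the braid relations, $D_s^2=0$ and $D_sq=(sq)D_s+\partial_s(q)$. The nil
Hecke ring $NH\subset Q_W$ is the ring generated by $R$ and the $D_s$. It has a
left $R$-basis $\{D_y\}_{y\in W}$ (see \cite{KK} and \cite[\S5.1]{HW}).
Coefficients are always taken on the left. We have
\begin{equation}\label{eq:Dy}
D_y\in(-1)^{\ell(y)}\pi_y^{-1}\delta_y+\sum_{z<y}Q\delta_z,
\end{equation}
where $\pi_y$ is $\zeta(\one)$, computed for any reduced expression of $y$.
Since $\pi_{ys}=\pi_y\cdot y(\a_s)$ for $ys>y$, the element $\pi_{x(e)}$ is the
product of the $\b_i(e)$ over the steps $U1$, divided by their product over the
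steps $D1$. Hence
\begin{equation}\label{eq:eps}
\varepsilon(e):=\frac{\pi_{x(e)}}{\zeta(e)}
=\frac{(-1)^{|J(e)|}}{\prod_{i\in I(e)}\b_i(e)\prod_{i\in J(e)}\b_i(e)}.
\end{equation}

For subsets $I,J\subset\{1,\dots,m\}$ we define, by the rule of \cite{HW},
\[
\theta(I,J)=\theta_1\cdots\theta_m\in NH,\qquad
\theta_i=\begin{cases}\a_{s_i}&\text{if $i$ lies in both $I$ and $J$,}\\
1&\text{if $i$ lies in exactly one of them,}\\
D_{s_i}&\text{if $i$ lies in neither.}\end{cases}
\]
We write $d_y(I,J)\in R$ for the coefficient of $D_y$ in $\theta(I,J)$. It is
homogeneous of degree $2(|I|+|J|+\ell(y)-m)$.

\subsection{}\label{ss:SD}
Let $\SD$ be the diagrammatic Hecke category of \cite{EW2}, and let
$\phi\mapsto\ov\phi$ be the vertical flip. Let $\Hom^{\nless x}$ denote
morphisms modulo those factoring through reduced expressions for elements $y<x$.
In this quotient all reduced expressions for $x$ are identified by rex moves
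(compositions of $2m_{st}$-valent vertices), and $\End^{\nless x}(x)=R$. The
\emph{intersection form} on $\Hom^{\nless x}(\un{w},x)$ is defined by
\[
\phi\circ\ov\psi=\langle\phi,\psi\rangle\id_x.
\]

For any choices in their construction, the light leaves $LL_e$ with $e\in E_x$
form a left $R$-basis of $\Hom^{\nless x}(\un{w},x)$, and $\deg LL_e=\df(e)$
\cite[\S6]{EW2}. We recall the construction in flipped form. One chooses reduced
expressions $\un{x}_i$ for the $w_i(e)$ and sets $\ov{LL_e}=\psi_m$, where
\[
\psi_0=\id,\qquad \psi_i=(\psi_{i-1}\otimes\id_{s_i})\circ\rho_i .
\]
Here $\rho_i:\un{x}_i\to\un{x}_{i-1}s_i$ consists of a rex move, then an
elementary morphism at the right hand end, then a rex move on all strands but
the last. For steps $U0,U1,D0,D1$ the elementary morphism is respectively a dot,
the identity, a splitting trivalent vertex and a cup (a dot followed by a
splitting vertex).

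Suppose that $\Bbbk$ is a field, and let $b_x$ be the indecomposable object of
the Karoubi envelope indexed by $x$. In any homogeneous basis, the multiplicity
of $b_x[j]$ in $\un{w}$ is the rank of the block of the Gram matrix which pairs
the basis elements of degree $j$ with those of degree $-j$
\cite[\S2.11]{HW}, \cite[\S3]{JW}.

\subsection{}\label{ss:F}
Consider the graded ring
$A=A_{\un{w}}=R\otimes_{R^{s_1}}R\otimes\cdots\otimes_{R^{s_m}}R$, which is the
Bott--Samelson bimodule up to a shift. We view it as an $R$-algebra via the
first factor. Its elements define functions on $E$:
\[
(q_0\otimes\cdots\otimes q_m)(e)=\prod_{i=0}^m w_i(e)(q_i).
\]
Let $c_i\in A$ be $\omega_{s_i}\otimes1-1\otimes s_i\omega_{s_i}$, placed in the
factors $i-1$ and $i$. Then
\[
c_i(e)=\begin{cases}w_{i-1}(e)(\a_{s_i})&\text{if $e_i=0$,}\\
0&\text{if $e_i=1$.}\end{cases}
\]
As $1,s\omega_s$ is a basis of $R$ over $R^s$, the products
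$c_I=\prod_{i\in I}c_i$ form an $R$-basis of $A$. We have $c_I(e)\ne0$ exactly
when $e_i=0$ for all $i\in I$. By triangularity $A$ embeds in the ring of
functions $E\to R$, and we identify it with its image.

We use the following result (\cite[Theorems 1.2 and 1.3]{Ab2}, with the formulas
of \cite[\S2]{EW3}). There is a monoidal functor $\FC$ from $\SD$ to graded
$R$-bimodules, taking an expression to its Bott--Samelson bimodule, such that
every morphism $\phi$ acts by a matrix over $Q$:
\[
(\FC\phi\,a)(f)=\sum_e\phi_{f,e}\,a(e),\qquad
\phi_{f,e}=0\ \text{ unless }x(e)=x(f).
\]
Tensor products are given by
$(\phi\otimes\psi)_{ff',ee'}=\phi_{f,e}\cdot x(e)(\psi_{f',e'})$. Boxes act by
multiplication. For the other generators the entries with $x(e)=x(f)$ are as
follows, where $w_{st}$ is the longest element of $\langle s,t\rangle$:
\[
\begin{array}{c|c|c|c|c|c}
\phi& s\to\emptyset&\emptyset\to s& s\to ss& ss\to s& sts\cdots\to tst\cdots\\
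\hline
\phi_{f,e}&1&\a_s&1&\a_s/\zeta(e)&\pi_{w_{st}}/\zeta(e)
\end{array}
\]
(The matrices of \cite{EW3} act on the coordinates $a(e)/\zeta(e)$.) The
$2m_{st}$-valent vertex sends $1$ to $1$. So does the splitting vertex, while
the dot $\emptyset\to s$ sends $1$ to $c_1$.

If $W$ has a parabolic subgroup of type $H_3$, one relation is missing from
\cite{EW2}; see \cite{Sa}. In this case we take $\SD$ to be the category of
diagrams modulo the kernel of $\FC$. This is Abe's category \cite{Ab1}, in which
the light leaves have the same properties.

\section{Light leaves as functions}\label{sec:leaves}

\subsection{}
Since $D_s$ commutes with $R^s$, there is a left $R$-linear map
\[
\mu:A\to NH,\qquad
q_0\otimes\cdots\otimes q_m\mapsto q_0D_{s_1}q_1\cdots D_{s_m}q_m .
\]
For $a\in A$ let $d_x(a)\in R$ be the coefficient of $D_x$ in $\mu(a)$, and put
\[
n_x(a)=\sum_{e\in E_x}\varepsilon(e)a(e)\in Q .
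\]

\begin{lem}\label{lem:mu}
\begin{enumerate}
\item $\mu(c_Ic_J)=\theta(I,J)$. Hence $d_x(c_Ic_J)=d_x(I,J)$.
\item The coefficient of $\delta_x$ in $\mu(a)$ is
$(-1)^{\ell(x)}\pi_x^{-1}n_x(a)$.
\item If $a$ vanishes on $E_{>x}$, then $d_x(a)=n_x(a)$.
\end{enumerate}
\end{lem}

\begin{proof}
The map $\mu$ turns tensor products over $R$ into products, so for (1) we may
assume $\un{w}=(s)$. Then $\mu(1)=D_s$ and
$\mu(c_1)=\omega_sD_s-D_s(s\omega_s)=1$. Also $c_1^2=\a_sc_1$, so
$\mu(c_1^2)=\a_s$.

Expanding each $D_{s_i}$ gives
$\mu(a)=\sum_e(-1)^{\ell(x(e))}\zeta(e)^{-1}a(e)\,\delta_{x(e)}$, which is (2).
By \eqref{eq:Dy}, $D_x$ occurs in $\delta_y$ only if $y\ge x$, and it occurs in
$\delta_x$ with coefficient $(-1)^{\ell(x)}\pi_x$. This gives (3).
\end{proof}

The next lemma says that the flip is an adjoint; compare
\cite[Proposition 1.1]{Sa}.

\begin{lem}\label{lem:adj}
For any morphism $\phi:\un{u}\to\un{v}$, and $a\in A_{\un{u}}$,
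$b\in A_{\un{v}}$, we have
$n_x\big((\FC\phi\,a)\,b\big)=n_x\big(a\,(\FC\ov\phi\,b)\big)$.
\end{lem}

\begin{proof}
It suffices to show $\phi_{f,e}/\zeta(f)=\ov\phi_{e,f}/\zeta(e)$. This holds for
the generators by the table in \S\ref{ss:F}. It is preserved by composition, and
also by tensor products because $\zeta(ee')=\zeta(e)\cdot x(e)(\zeta(e'))$.
\end{proof}

Given a reduced expression $\un{x}$ for $x$ and a morphism
$\phi:\un{w}\to\un{x}$, set
\[
z_\phi=\FC\ov\phi\,(1)\in A .
\]
Then $z_\phi(f)=0$ unless $x(f)\le x$. The element $z_\phi$ does not change when
$\phi$ is composed with a rex move. A morphism factoring through a reduced
expression for some $y<x$ has no non-zero matrix entries with endpoint $x$.
Therefore $\phi\mapsto z_\phi|_{E_x}$ is a well-defined $R$-linear map on
$\Hom^{\nless x}(\un{w},x)$.

\begin{prop}\label{prop:pair}
For all $\phi,\psi:\un{w}\to\un{x}$ we have
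$\langle\phi,\psi\rangle=n_x(z_\phi z_\psi)=d_x(z_\phi z_\psi)$.
\end{prop}

\begin{proof}
The only subexpression of $\un{x}$ with endpoint $x$ is $\one$, and
$\varepsilon(\one)=1$. So $n_x(b)=b(\one)$ for $b\in A_{\un{x}}$. The map
$\chi\mapsto n_x(\FC\chi\,(1))$ on $\End(\un{x})$ kills lower terms and sends
$q\cdot\id$ to $q$. Applying it to $\phi\circ\ov\psi$ gives
$\langle\phi,\psi\rangle=n_x(\FC\phi\,z_\psi)$. Now use Lemma \ref{lem:adj} with
$b=1$, and Lemma \ref{lem:mu}(3).
\end{proof}

\subsection{}
Choose a light leaf $LL_e$ for every $e\in E$, and write $z_e=z_{LL_e}$.

\begin{lem}\label{lem:z}
We have $z_e(f)=0$ unless $f\le e$, and $z_e(e)=\kappa(e)$. The element $z_e$ is
homogeneous of degree $2|I(e)|$. If $e$ has no $D1$ then $z_e=c_{I(e)}$.
\end{lem}

\begin{proof}
Write $e_{\le i}=(e_1,\dots,e_i)$. We show by induction that row $f$ of the
matrix of $\psi_i$ is zero unless $f\le e_{\le i}$, and that the only non-zero
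entry in row $e_{\le i}$ is $\kappa(e_{\le i})$, in column $\one$.

If row $f$ of $\psi_i$ is non-zero, then so is row $f_{\le i-1}$ of
$\psi_{i-1}$. Moreover $x(f)\le w_i(e)$, since the source of $\psi_i$ is
$\un{x}_i$. Hence $f\le e_{\le i}$. By induction, row $e_{\le i}$ of $\psi_i$ is
$\kappa(e_{\le i-1})$ times row $(\one,e_i)$ of $\rho_i$. This row can be
non-zero only in column $\one$. Rex moves and the splitting vertex contribute a
factor $1$ to this entry, and a dot or cup contributes
$w_i(e)(\a_{s_i})=\b_i(e)$. This completes the induction.

The element $z_e$ is homogeneous because $\FC$ is graded, and its degree is that
of $z_e(e)$. Finally, $\FC\rho_i(1)$ equals $1$ at a step $U1$ or $D0$. At a
step $U0$ it equals $1\otimes c$, where $c$ is the image of $1$ under the dot.
The last claim follows by induction.
\end{proof}

\begin{remark}
Proposition \ref{prop:pair} and Lemmas \ref{lem:mu} and \ref{lem:z} already give
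the theorem of \cite{HW}: if $e,e'\in E_x$ have no $D1$, then
$\langle LL_e,LL_{e'}\rangle=d_x(I(e),I(e'))$.
\end{remark}

\subsection{}
To deal with $D1$'s we deform the monomials $c_{I(e)}$ and $c_{J(e)}$. Put
\[
u_e=\prod_{i\text{ of type }U0}c_i\prod_{i\text{ of type }D1}(c_i+\b_i(e)),
\qquad
v_e=\prod_{i\text{ of type }D0}c_i\prod_{i\text{ of type }D1}(c_i-\b_i(e)),
\]
where the types are those of $e$. Modulo $R_+A$ we have $u_e\equiv c_{I(e)}$ and
$v_e\equiv c_{J(e)}$.

\begin{lem}\label{lem:uv}
\begin{enumerate}
\item $u_e(f)=0$ if $e<_1f$, and $u_e(e)=\kappa(e)$.
\item For $e,f\in E_x$ we have $v_e(f)=0$ if $f<_2e$, and
$v_e(e)=\prod_{i\in J(e)}(-\b_i(e))$.
\end{enumerate}
\end{lem}

\begin{proof}
The values at $e$ are immediate. In (1), let $i$ be the first step at which $e$
and $f$ differ. The types of $e$ and $f$ there are either $U0$ and $U1$, in
which case $c_i(f)=0$, or $D1$ and $D0$, in which case $c_i(f)=-\b_i(e)$. In
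(2), let $i$ be the last step at which they differ. The types are either $D0$
and $U1$, in which case $c_i(f)=0$, or $D1$ and $U0$, in which case
$c_i(f)=\b_i(e)$. In every case the $i$th factor vanishes at $f$.
\end{proof}

We call a matrix $M$ \emph{unitriangular} for an order if $M_{ee}=1$ and
$M_{eh}=0$ unless $h$ is less than or equal to $e$. The first assertion of the
next lemma is known; see \cite[Appendix]{Pa}.

\begin{lem}\label{lem:M}
The $z_h$ with $h\in E$ form an $R$-basis of $A$. Write
\[
u_e=\sum_h\widetilde M_{eh}z_h,\qquad c_{I(e)}=\sum_hM_{eh}z_h .
\]
Then $\widetilde M$ is unitriangular for $<_1$, we have
$M\equiv\widetilde M$ modulo $R_+$, and $M$ is unitriangular for $\prec$.
\end{lem}

\begin{proof}
The $u_e$ form a basis, because $u_e\in c_{I(e)}+\sum_{I\subsetneq I(e)}Rc_I$.
Expand $z_e$ in this basis and let $f$ be the $<_1$-largest index that occurs.
By Lemma \ref{lem:uv}(1) we have $z_e(f)\neq0$, so $f\le_1e$. Evaluating at $e$
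then shows that the coefficient of $u_e$ is $1$. Thus the $z_h$ form a basis and
$\widetilde M$ is unitriangular for $<_1$. The congruence follows from
$u_e\equiv c_{I(e)}$. The entry $M_{eh}$ is homogeneous of degree
$2(|I(e)|-|I(h)|)$. So it vanishes if $|I(h)|>|I(e)|$, and it equals
$\widetilde M_{eh}$ if $|I(h)|=|I(e)|$.
\end{proof}

\begin{lem}\label{lem:T}
For $h,g\in E$ let $T_{hg}=d_{x(g)}(z_h\,c_{J(g)})\in R$. Then $T_{hg}=0$ unless
$x(h)\ge x(g)$. For each $y\in W$, the block $T_y=(T_{hg})_{h,g\in E_y}$ has
determinant $1$.
\end{lem}

\begin{proof}
Let $g\in E_y$. If $x(h)\not\ge y$ then $z_h$ vanishes on $E_y\cup E_{>y}$, so
$T_{hg}=0$ by Lemma \ref{lem:mu}(3). Now let $h\in E_y$. The map
$a\mapsto d_y(z_ha)=n_y(z_ha)$ is $R$-linear with values in $R$. Hence, modulo
$R_+$,
\[
T_{hg}\equiv n_y(z_hv_g)=\sum_{f\in E_y}\varepsilon(f)z_h(f)v_g(f).
\]
By Lemmas \ref{lem:z} and \ref{lem:uv}(2), only those $f$ with
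$g\le_2f\le_2h$ contribute. The sum is therefore $0$ unless $g\le_2h$, and for
$g=h$ it is $1$ by \eqref{eq:eps}. So $\det T_y\equiv1$ modulo $R_+$. By
\eqref{eq:count}, $T_{hg}$ is homogeneous of degree $\df(h)-\df(g)$. Thus
$\det T_y$ has degree $0$, and so it equals $1$.
\end{proof}

\section{Morphisms with $D1$'s}

\subsection{}
Fix $x\in W$ and put $Y=E_{>x}$. We define two matrices of nil Hecke
coefficients, with rows and columns indexed by $E$:
\[
H_{ff'}=d_x(I(f),I(f')),\qquad P_{fg}=d_{x(g)}(I(f),J(g)).
\]
Subscripts indicate submatrices. For example $P_{eY}$ is the row vector
$(P_{eg})_{g\in Y}$.

\begin{thm}\label{thm:main}
Let $\un{w}$ be any expression and let $x\in W$.
\begin{enumerate}
\item For each $e\in E_x$ there are unique $a_{ef}\in R$ such that
\[
\lambda_e=c_{I(e)}+\sum_{f\in Y}a_{ef}\,c_{I(f)}
\]
vanishes on $Y$. There is a unique $L_e\in\Hom^{\nless x}(\un{w},x)$ such that
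$z_{L_e}$ agrees with $\lambda_e$ on $E_x$.
\item The morphism $L_e$ is homogeneous of degree $\df(e)$. For every choice of
light leaves we have
\[
L_e\in LL_e+\sum_{h\in E_x,\ h\prec e}R\cdot LL_h .
\]
In particular the $L_e$ form a basis. If $e$ has no $D1$, then all $a_{ef}$ are
zero and $L_e=LL_e$.
\item We have $\det P_{YY}=1$ and $(a_{ef})_{f\in Y}=-P_{eY}P_{YY}^{-1}$.
\item Put $a_{ee}=1$. For all $e,e'\in E_x$ we have
\begin{align}
\langle L_e,L_{e'}\rangle
&=\sum_{f\in\{e\}\cup Y}\ \sum_{f'\in\{e'\}\cup Y}
a_{ef}\,a_{e'f'}\,d_x(I(f),I(f'))\label{eq:sum}\\
&=(-1)^{|Y|}\det\begin{pmatrix}
H_{ee'}&H_{eY}&P_{eY}\\
H_{Ye'}&H_{YY}&P_{YY}\\
(P_{e'Y})^t&(P_{YY})^t&0
\end{pmatrix}.\label{eq:det}
\end{align}
\end{enumerate}
\end{thm}

\begin{proof}
We first observe that $\sum_hq_hz_h\in A$ vanishes on $Y$ if and only if $q_h=0$
for all $h\in Y$. Indeed, by Lemma \ref{lem:z} each $z_h$ with $h\notin Y$
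vanishes on $Y$, and the matrix $(z_h(f))_{h,f\in Y}$ is triangular with
non-zero diagonal.

Write $a=(a_{ef})_{f\in Y}$. By this observation, $\lambda_e$ vanishes on $Y$ if
and only if
\begin{equation}\label{eq:aM}
M_{eY}+aM_{YY}=0 .
\end{equation}
By Lemma \ref{lem:M} this equation has a unique solution over $R$. Moreover
$a_{ef}$ is homogeneous of degree $2(|I(e)|-|I(f)|)$, and it is zero unless
$f\prec e$. It follows that
\[
\lambda_e=z_e+\sum_{h\notin Y,\ h\prec e}q_hz_h
\]
with $q_h$ homogeneous of degree $2(|I(e)|-|I(h)|)$. The $z_h$ with
$h\notin Y\cup E_x$ vanish on $E_x$. So we can take
\[
L_e=LL_e+\sum_{h\in E_x,\ h\prec e}q_h\,LL_h,
\]
which has degree $\df(e)$ by \eqref{eq:count}. It is unique because the
restrictions to $E_x$ of the $z_h$ with $h\in E_x$ are linearly independent. If
$e$ has no $D1$ then $c_{I(e)}=z_e$ vanishes on $Y$, so $a=0$ and $L_e=LL_e$.
The description of $L_e$ in (1) makes no reference to light leaves, and our
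choice of light leaves was arbitrary. This proves (1) and (2).

By Lemma \ref{lem:mu}(1) we have $P=MT$. If $g\in Y$ and $T_{hg}\neq0$, then
$h\in Y$ by Lemma \ref{lem:T}. Hence
\[
P_{eY}=M_{eY}T_{YY},\qquad P_{YY}=M_{YY}T_{YY}.
\]
The matrix $T_{YY}$ is block triangular with diagonal blocks $T_y$ for $y>x$, so
it has determinant $1$. So does $M_{YY}$. Thus $\det P_{YY}=1$, and
\eqref{eq:aM} is equivalent to $P_{eY}+aP_{YY}=0$. This proves (3).

The functional $n_x$ only involves values on $E_x$. Therefore Proposition
\ref{prop:pair} and Lemma \ref{lem:mu}(3) give
\[
\langle L_e,L_{e'}\rangle=n_x(\lambda_e\lambda_{e'})=d_x(\lambda_e\lambda_{e'}),
\]
and expanding the product gives \eqref{eq:sum}. In the matrix of \eqref{eq:det},
add $a$ times the second block of rows to the first row. Then add the second
block of columns, weighted by the $a_{e'f'}$, to the first column. By (3) and
\eqref{eq:sum} the result is
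\[
\begin{pmatrix}
\langle L_e,L_{e'}\rangle&*&0\\
*&H_{YY}&P_{YY}\\
0&(P_{YY})^t&0
\end{pmatrix}.
\]
Its determinant is $(-1)^{|Y|}(\det P_{YY})^2\langle L_e,L_{e'}\rangle$, which
proves \eqref{eq:det}.
\end{proof}

\subsection{}
Multiplicities depend only on the entries with $\df(e)+\df(e')=0$. These can be
written down without inverting a matrix. Note that each $u_f(g)$ is an explicit
product of linear forms.

\begin{prop}\label{prop:chain}
If $\df(e)+\df(e')=0$, then only the terms with $|I(f)|=|I(e)|$ and
$|I(f')|=|I(e')|$ contribute to \eqref{eq:sum}. For $f\in Y$ with
$|I(f)|=|I(e)|$ we have
\[
a_{ef}=\sum(-1)^k\prod_{j=1}^k\frac{u_{f_{j-1}}(f_j)}{\kappa(f_j)},
\]
where the sum is over all chains $e=f_0>_1f_1>_1\dots>_1f_k=f$ with
$f_1,\dots,f_k\in Y$.
\end{prop}

\begin{proof}
Each term of \eqref{eq:sum} has degree $0$, so in a non-zero term all three
factors have degree $0$. This is the first claim.

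Consider the condition that $u_e+\sum_{f\in Y}\tilde a_fu_f$ vanishes on $Y$. By
Lemma \ref{lem:uv}(1) it is a triangular linear system for $\tilde a$, and back
substitution shows that $\tilde a_f$ is the displayed sum. On the other hand, as
in \eqref{eq:aM}, the solution is
$\tilde a=-\widetilde M_{eY}\widetilde M_{YY}^{-1}$. By Lemma \ref{lem:M} this
has entries in $R$ and is congruent to $a$ modulo $R_+$. If $|I(f)|=|I(e)|$ then
$\tilde a_f$ and $a_{ef}$ both have degree $0$, so they are equal.
\end{proof}

\section{The inverse of the intersection form}

\subsection{}
For $e,g\in E_x$ define
\[
N_{eg}=(-1)^{\ell(x)}\pi_x\cdot
\big(\text{the coefficient of $\delta_x$ in }\theta(J(e),J(g))\big)\in Q .
\]

\begin{thm}\label{thm:inverse}
There is a unique basis $\{L_e^*\}_{e\in E_x}$ of $\Hom^{\nless x}(\un{w},x)$
such that $n_x(z_{L_e^*}\,c_{J(g)})$ is $1$ for $g=e$ and $0$ for all other
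$g\in E_x$. The morphism $L_e^*$ is homogeneous of degree $\df(e)$. The Gram
matrix $G=(\langle L^*_e,L^*_g\rangle)$ satisfies
\[
G=N^{-1},\qquad
\det G=\prod_{e\in E_x}(-1)^{|J(e)|}\,
\frac{\prod_{i\in I(e)}\b_i(e)}{\prod_{i\in J(e)}\b_i(e)} .
\]
\end{thm}

\begin{proof}
Consider the following matrices indexed by $E_x$:
\[
Z=(z_h(f))_{h,f},\qquad C=(c_{J(g)}(f))_{g,f},\qquad
\Delta=\operatorname{diag}(\varepsilon(f)).
\]
By Lemma \ref{lem:mu} we have
\begin{equation}\label{eq:N}
N=C\Delta C^t,\qquad T_x=Z\Delta C^t .
\end{equation}
Since $\det T_x=1$, the required basis exists and is unique: it is
$L_e^*=\sum_h(T_x^{-1})_{eh}LL_h$. Its degree is as claimed because
$(T_x^{-1})_{eh}$ has degree $\df(e)-\df(h)$. By Proposition \ref{prop:pair} the
Gram matrix of the light leaves is $Z\Delta Z^t$. As
$T_x^{-1}Z=(\Delta C^t)^{-1}$, we get
\[
G=(T_x^{-1}Z)\,\Delta\,(T_x^{-1}Z)^t=(C^t)^{-1}\Delta^{-1}C^{-1}=N^{-1}.
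\]
Finally $\det G=\det(Z\Delta Z^t)=\prod_e\kappa(e)^2\varepsilon(e)$ by Lemma
\ref{lem:z}, and we conclude by \eqref{eq:eps}.
\end{proof}

The determinant of the intersection form was first computed by Ryom-Hansen
\cite{RH}, using Jucys--Murphy elements.

\subsection{}
One does not have to invert $N$ in order to find multiplicities.

\begin{cor}\label{cor:mult}
Let $\Bbbk$ be a field. For $j\in\mathbb Z$ let $N^{(j)}$ be the submatrix of
$N$ with rows of defect $>-j$ and columns of defect $>j$. The multiplicity of
$b_x[j]$ in $\un{w}$ is
\[
\#\{e\in E_x\mid\df(e)\le-j\}-\dim_Q\ker N^{(j)} .
\]
\end{cor}

\begin{proof}
Let $U$ and $V$ be the sets of $e\in E_x$ with $\df(e)\le j$ and with
$\df(e)\le-j$. The entry $G_{eg}$ lies in $R$ and has degree $\df(e)+\df(g)$. So
$G_{UV}$ is zero outside the block pairing defect $j$ with defect $-j$, and the
multiplicity is the rank of $G_{UV}$. The kernel of $G_{UV}$ consists of the
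vectors $\xi$ supported on $V$ such that $G\xi$ is supported off $U$. Since
$N=G^{-1}$, the map $\xi\mapsto G\xi$ identifies it with the space of vectors
$\eta$ supported off $U$ such that $N\eta$ is supported on $V$. This space is
$\ker N^{(j)}$. (The last step is the nullity theorem of linear algebra
\cite{FM}.)
\end{proof}

\subsection{}
Now let $W$ be the Weyl group of a generalized Cartan matrix. Take a Demazure
surjective realization over $\mathbb Z$ with linearly independent simple roots.
Extending scalars to a field of characteristic $p$, the characters of the $b_y$
form the $p$-canonical basis $\{{}^p\un{H}_y\}$ of the Hecke algebra. For $p=0$
this is the Kazhdan--Lusztig basis $\{\un{H}_y\}$ (see \cite{EW1,JW}). In
general ${}^p\un{H}_y-\un{H}_y$ is a combination of Kazhdan--Lusztig basis
elements with coefficients in $\mathbb N[v^{\pm1}]$
\cite[Proposition 4.2]{JW}.

\begin{cor}\label{cor:bound}
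Let $\un{w}$ be a reduced expression of length $m\ge1$ for $w$. Let
$r=\max_x|E_x|$, and let $h$ be the largest height of a root $\b_i(e)$. If
\[
p>(r\,h^{2m})^r,
\]
then ${}^p\un{H}_y=\un{H}_y$ for all $y\le w$.
\end{cor}

\begin{proof}
Every $y\le w$ has a reduced expression which is a subword of $\un{w}$, and
passing to a subword does not increase $m$, $r$ or $h$. So we may assume $y=w$.

Fix $x$, put $n=|E_x|\le r$, and form $N$ and $G$ over $\mathbb Z$. The
denominators in $N$ are products of roots, which remain non-zero over any field.
Hence $N$, and so $G=N^{-1}$, commute with extension of scalars. Let $\nu$ be a
minor of a block of $G$ pairing opposite defects, so that $\nu\in\mathbb Z$. By
Jacobi's identity, $\nu=\pm\nu'\det G$ for a minor $\nu'$ of $N$.

Apply a ring homomorphism $R\to\mathbb Q$ sending every simple root to $1$. It
fixes $\nu$ and sends each $\b_i(e)$ into $[1,h]$. After this specialization,
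Theorem \ref{thm:inverse} gives $|\det G|\le\prod_{e\in E_x}h^{|I(e)|}$. By
\eqref{eq:eps} the entries of $\Delta$ have absolute value at most $1$. So row
$e$ of $C$ and row $e$ of $C\Delta$ both have Euclidean norm at most
$\sqrt n\,h^{|J(e)|}$, a number which is at least $1$. By \eqref{eq:N}, $\nu'$
is a determinant of inner products between rows of $C\Delta$ and rows of $C$.
Such a determinant is bounded by the product of the norms of the rows involved
(Cauchy--Binet, Cauchy--Schwarz and Hadamard). Therefore
\[
|\nu|\le\prod_{e\in E_x}n\,h^{|I(e)|+2|J(e)|}\le(r\,h^{2m})^r<p,
\]
where we have used \eqref{eq:count}.

Thus no non-zero minor of these blocks is divisible by $p$. So the graded
multiplicities $m_x\in\mathbb N[v^{\pm1}]$ of the $b_x$ in $\un{w}$ are the same
in characteristics $p$ and $0$. It follows that
$\sum_xm_x({}^p\un{H}_x-\un{H}_x)=0$. Since $m_w=1$, positivity gives
${}^p\un{H}_w=\un{H}_w$.
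\end{proof}

\begin{remark}
For affine Weyl groups, Fiebig's bound \cite{Fi} has the form
$r!\,(r!\,(r-1)!\,K)^r$, with the same $r$ and with $K$ a power of a maximal
root height. Its logarithm is at least of order $r^2\log r$. Since $r\le2^m$,
the logarithm of our bound is at most $rm\log(2h^2)$. As $r$ is typically
exponential in $m$, the gain is substantial. Both bounds remain far from the
lower bounds of \cite{W1}.
\end{remark}

\section{Examples}

In this section $s,t\in S$ are distinct, $a=\partial_s(\a_t)$ and
$b=\partial_t(\a_s)$. We abbreviate $\{2,4\}$ to $24$, and so on.

\subsection{}
Suppose $m_{st}\ge5$, and let $\un{w}=(s,t,s,t,s)$ and $x=s$. There are two
subexpressions of defect zero:
\[
e=(U1,U0,D0,U0,D0),\qquad e'=(U1,U1,U0,D1,D0).
\]
We have $I(e)=24$ and $I(e')=34$, and $\lambda_e=c_{24}$. We claim that
\[
\lambda_{e'}=c_3\,(c_4-c_2+a\,c_1+s\a_t)=c_{34}-c_{23}+a\,c_{13}+(s\a_t)\,c_3 .
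\]
Indeed, this function is supported on those $f$ with $f_3=0$ and $f_2=f_4$, all
of which end at $\id$ or $s$. The subsets $23$, $13$ and $3$ correspond to
subexpressions ending at $ts$, $ts$ and $sts$, so the claim follows from
uniqueness in Theorem \ref{thm:main}(1). The coefficients $d_s(I,J)$ that we
need are
\[
\begin{array}{c|cccc}
&24&34&23&13\\ \hline
24&a^2&a&a&1\\
34&a&4-ab&2&b\\
23&a&2&0&0\\
13&1&b&0&0
\end{array}
\]
For instance $\theta(34,23)=D_s\a_sD_s=2D_s$. Now \eqref{eq:sum} shows that the
intersection form in degree zero is
\[
\begin{pmatrix}a^2&a\\ a&ab\end{pmatrix}.
\]
In type $G_2$ we have $ab=3$ and the determinant is $2a^2$. So in characteristic
zero $b_s$ occurs twice in $\un{w}$. The upper left $2\times2$ block of the
table is singular in this case, so omitting the correction terms would give the
wrong multiplicity.

\subsection{}
Suppose $m_{st}\ge3$, and let $\un{w}=(s,t,s)$ and $x=\id$. Then $E_x$ consists
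of $(U0,U0,U0)$ and $(U1,U0,D1)$, whose sets $J$ are $\emptyset$ and $\{3\}$.
Taking the coefficients of $\delta_{\id}$ in $D_sD_tD_s$, $D_sD_t$ and
$D_sD_t\a_s$ gives
\[
N=\begin{pmatrix}\dfrac{-a}{\a_s\a_t(s\a_t)}&\dfrac1{\a_s\a_t}\\[2ex]
\dfrac1{\a_s\a_t}&\dfrac1{\a_t}\end{pmatrix},\qquad
G=N^{-1}=\begin{pmatrix}-\a_s^2(s\a_t)&\a_s(s\a_t)\\
\a_s(s\a_t)&a\,\a_s\end{pmatrix}.
\]
This example shows that no change of basis removes the correction terms in
Theorem \ref{thm:main}.

\begin{prop}\label{prop:nogo}
Let $\un{w}$ and $x$ be as above. Assume that $\Bbbk$ is $\mathbb Z$ or
$\mathbb R$ and that $\a_s,\a_t$ are linearly independent. Then no basis of
$\Hom^{\nless x}(\un{w},x)$ has a Gram matrix of the form
$(d_x(I_i,I_j))_{i,j=1,2}$ for subsets $I_1,I_2$ of $\{1,2,3\}$.
\end{prop}

\begin{proof}
The Gram determinant of any basis is a positive multiple of
$\det G=-\a_s^2\a_t(s\a_t)$, which has degree $8$. The determinant of
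$(d_x(I_i,I_j))$ has degree $4(|I_1|+|I_2|-3)$. So we may assume $I_1=123$ and
$|I_2|=2$. For $I_2=12$, $13$ and $23$ the matrices are
\[
\begin{pmatrix}\a_s^2\a_t&\a_s\a_t\\ \a_s\a_t&0\end{pmatrix},\qquad
\begin{pmatrix}\a_s^2\a_t&\a_s^2\\ \a_s^2&b\,\a_s\end{pmatrix},\qquad
\begin{pmatrix}\a_s^2\a_t&\a_s\a_t\\ \a_s\a_t&2\a_t-a\,\a_s\end{pmatrix}.
\]
Their determinants are $-\a_s^2\a_t^2$, $-\a_s^3(t\a_s)$ and
$+\a_s^2\a_t(s\a_t)$. As $a\ne0$, none of them is a positive multiple of
$\det G$.
\end{proof}

\end{document}
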